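\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}

\title{A short proof of the refined geometric $L^p$ Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbatis, Filippas and Tertikas showed that the sharp $L^p$ Hardy inequality on a bounded convex domain can be improved simultaneously by finitely many sharp logarithmic terms and by a term determined by the volume. We give a short, self-contained proof of their theorem, which also yields a larger constant in the volume term.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded convex domain and let $d(x)=\dist(x,\partial\Omega)$. Given $1<p<\infty$ we write
\[
h=\frac{p-1}{p},\qquad q=\frac{p}{p-1}.
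\]
Hardy's inequality states that
\begin{equation}
\int_\Omega|\nabla u|^pdx\geq h^p\int_\Omega\frac{|u|^p}{d^p}dx,\qquad u\in W^{1,p}_0(\Omega),
\label{hardy}
\end{equation}
and $h^p$ cannot be increased \cite{MMP,MS}. For $p=2$, Brezis and Marcus \cite{BM} found that a multiple of $\diam(\Omega)^{-2}\int_\Omega u^2dx$ may nevertheless be added on the right, and asked whether the volume $|\Omega|$ could take over the role of the diameter. This was settled by M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and Laptev \cite{HHL} for $p=2$, and by Tidblom \cite{T} for all $p$. The term they add is $k_p(a_N/|\Omega|)^{p/N}\int_\Omega|u|^pdx$, where $a_N$ is the measure of the unit ball and
\begin{equation}
k_p=(p-1)h^p\,\frac{\sqrt{\pi}\,\Gamma(\frac{N+p}{2})}{\Gamma(\frac{p+1}{2})\Gamma(\frac N2)}.
\label{kp}
\end{equation}

A second kind of improvement involves iterated logarithms. For $t\in(0,1]$ put
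\[
X_1(t)=\frac{1}{1-\log t},\qquad X_{i+1}(t)=X_1(X_i(t)),\qquad Y_i=X_1\cdots X_i,
\]
and
\[
\eta_k=\sum_{i=1}^kY_i,\qquad B_k=\sum_{i=1}^kY_i^2,\qquad \eta_0=B_0=0 .
\]
Each $Y_i$ increases from $Y_i(0^+)=0$ to $Y_i(1)=1$. Barbatis, Filippas and Tertikas proved in \cite{BFT2} that, for large $D$, the quantity
\[
I_k[u]=\int_\Omega|\nabla u|^pdx-\int_\Omega\Bigl(h^p+\frac12h^{p-1}B_k(d/D)\Bigr)\frac{|u|^p}{d^p}dx
\]
is nonnegative, and that each successive logarithmic term is sharp. In \cite{BFT3} they showed that the two kinds of improvement can be had together; the case $p=2$, $k=1$ is in \cite{HHL}. With the notation
\[
t_D=\frac{\diam(\Omega)}{2D},\qquad a=\max\Bigl\{0,\frac{(p-2)k}{3(p-1)}\Bigr\},
\]
their main theorem is the following.

\medskip\noindent
{\bf Theorem A} (\cite{BFT3}) {\em For every integer $k\geq0$ there is a number $D_0\geq\diam(\Omega)/2$, depending only on $k$, $p$ and $\diam(\Omega)$, such that
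\begin{equation}
I_k[u]\geq k_p\bigl(1-\eta_k(t_D)-a\eta_k^2(t_D)\bigr)^{q}\Bigl(\frac{a_N}{|\Omega|}\Bigr)^{\frac pN}\int_\Omega|u|^pdx
\label{A}
\end{equation}
for all $D\geq D_0$ and $u\in W^{1,p}_0(\Omega)$. If $p=2$, one may define $D_0$ by $\eta_k(t_{D_0})=1$.}

\medskip
The last statement concerns $k\geq1$, since for $k=0$ the inequality does not involve $D$. The purpose of this note is to give a simpler proof of Theorem A. The argument leads directly to a stronger inequality.

\medskip\noindent
{\bf Theorem A$'$} {\em Let $k\geq0$ be an integer. Put $m=k$ if $1<p\leq2$ and $m=k+1$ if $p>2$. There is $t_0=t_0(k,p)\in(0,1]$, with $\eta_m(t_0)\leq1$, such that
\begin{equation}
I_k[u]\geq k_p\,\Lambda(t_D)\Bigl(\frac{a_N}{|\Omega|}\Bigr)^{\frac pN}\int_\Omega|u|^pdx
\label{Aprime}
\end{equation}
whenever $0<t_D\leq t_0$ and $u\in W^{1,p}_0(\Omega)$. Here
\[
\Lambda=(1-\eta_m)^q+\frac{p}{(p-1)^2}(1-\eta_m).
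\]
If $1<p\leq2$, any $t_0\in(0,1]$ with $\eta_k(t_0)\leq1$ will do.}

\medskip
Thus the explicit value of $D_0$ in Theorem A serves for all $1<p\leq2$. Moreover $\Lambda(0^+)>1$, so for large $D$ the logarithmic terms can be added without any reduction of Tidblom's constant $k_p$.

Later work includes improved constants in inequalities without logarithms \cite{AW,EL,FMT}, mean distance identities for Bessel pairs \cite{FLL}, and a general treatment of Hardy inequalities through Riccati inequalities \cite{KKPZ}. The only proof of Theorem A known to us, however, is the original one. It works on the chords of $\Omega$ and then averages over their directions. On a half-chord $(0,b)$ it integrates by parts against $G(s)-G(b)$, where $G(s)=h^{p-1}s^{1-p}(1-\eta_k-a\eta_k^2)(s/D)$. Most of the labour lies in two computations \cite[Lemma 2.2]{BFT3}. The first gives a Riccati inequality for $G$ by comparing the cubic terms of two expansions, and is the reason for the corrector $a\eta_k^2$. The second shows that the resulting remainder is monotone in $s$. It requires $G''$, another third order expansion, and a discussion of the cases $p<2$, $p=2$ and $p>2$.

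We keep the averaging and avoid both computations. We integrate by parts against
\[
T(s)=G(s)-\frac sb\,G(b).
\]
The trivial bound $T^q\leq G^{q-1}T$ then produces a constant remainder for {\em any} $G\geq0$ such that $s^{p-1}G$ is nonincreasing. The logarithms play no part in this step, and the monotonicity of the remainder is no longer needed. The constant obtained is also larger than Theorem A requires, and this leaves us free to discard the corrector. For $p>2$ we use instead one logarithm more than appears in the statement; it absorbs a cubic error with any coefficient, so no cubic term has to be computed.

Several ingredients are borrowed, although we prove them again here. Averaging over directions is due to Davies \cite{D}, and its use for volume terms to \cite{HHL,T}. The integration by parts and the identity (\ref{eta}) are as in \cite{BFT1,BFT2}. Our bound on $T^q$ is in the spirit of the elementary treatment of pure powers in \cite{T}. Using the next logarithm as a margin is familiar from the oscillation theory of the half-linear Euler equation; cf.\ \cite{ES,Do}.

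\section{One-dimensional inequalities}

This section contains two lemmas. The first produces the constant remainder and the second the logarithmic terms.

\begin{lemma}\label{lem:rem}
Let $G\in C^1((0,b])$ be nonnegative, with $s^{p-1}G(s)$ nonincreasing. If $u\in C^1([0,b])$ vanishes near $0$, then
\[
\int_0^b|u'|^pds\geq\int_0^b\bigl\{-G'-(p-1)G^q\bigr\}|u|^pds
+\Bigl\{(p-1)G(b)^q+\frac{G(b)}{b}\Bigr\}\int_0^b|u|^pds .
\]
\end{lemma}
{\em Proof.} Let $T(s)=G(s)-sG(b)/b$. Since $G$ is nonincreasing, $0\leq T\leq G$. Also $T(b)=0$, so integration by parts and Young's inequality give
\[
-\int_0^bT'|u|^pds\leq p\int_0^bT|u|^{p-1}|u'|\,ds\leq\int_0^b|u'|^pds+(p-1)\int_0^bT^q|u|^pds .
\]
On the left, $-T'=-G'+G(b)/b$. On the right,
\[
T^q\leq G^{q-1}T=G^q-sG^{q-1}\,\frac{G(b)}{b}\leq G^q-G(b)^q,
\]
because $sG^{q-1}=(s^{p-1}G)^{q-1}$ is smallest at $s=b$. The lemma follows. $\hfill //$

\medskip
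We shall need the derivative of $\eta_m$. From $tX_1'=X_1^2$ and the chain rule we get $tX_i'=X_iY_i$ by induction. Hence $tY_i'=Y_i(Y_1+\dots+Y_i)$, and summation gives
\begin{equation}
t\eta_m'=\sum_{1\leq j\leq i\leq m}Y_iY_j=\frac12\bigl(\eta_m^2+B_m\bigr).
\label{eta}
\end{equation}

\begin{lemma}\label{lem:log}
Let $m$ be as in Theorem A$'$. There is $t_0=t_0(k,p)\in(0,1]$, with $\eta_m(t_0)\leq1$, such that for every $D>0$ the function
\[
G(s)=h^{p-1}s^{1-p}\bigl(1-\eta_m(s/D)\bigr)
\]
satisfies
\begin{equation}
-G'-(p-1)G^q\geq s^{-p}\Bigl(h^p+\frac12h^{p-1}B_k(s/D)\Bigr),\qquad 0<s\leq t_0D.
\label{ric}
\end{equation}
If $1<p\leq2$, any $t_0\in(0,1]$ with $\eta_k(t_0)\leq1$ will do.
\end{lemma}
{\em Proof.} Define $E$ on $[0,1]$ by
\[
(p-1)h(1-y)^q=(p-1)(h-y)+\frac{y^2}{2}+E(y).
\]
Since $hq=(p-1)(q-1)=1$, we have $E(0)=E'(0)=0$ and $E''(y)=(1-y)^{q-2}-1$. Let $\eta_m$ and $B_m$ be evaluated at $t=s/D$. As long as $\eta_m\leq1$, (\ref{eta}) and the relation $(p-1)(1-h)=h$ give
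\begin{align*}
-G'-(p-1)G^q&=h^{p-1}s^{-p}\bigl\{(p-1)(1-\eta_m)+t\eta_m'-(p-1)h(1-\eta_m)^q\bigr\}\\
&=h^{p-1}s^{-p}\Bigl\{h+\frac12B_m-E(\eta_m)\Bigr\}.
\end{align*}
So (\ref{ric}) amounts to $E(\eta_m)\leq\frac12(B_m-B_k)$.

If $p\leq2$, then $q\geq2$. Thus $E''\leq0$, hence $E\leq0$ on $[0,1]$, and we are done.

If $p>2$, then $B_m-B_k=Y_{k+1}^2$. We have $E(y)=O(y^3)$ as $y\to0$, and $\eta_{k+1}\leq(k+1)X_1$. The inequality $1-\log t\leq1/t$ says that $X_1(t)\geq t$, so $X_{i+1}\geq X_i$ and $Y_{k+1}\geq X_1X_2^k$. Therefore
\[
\frac{E(\eta_{k+1})}{Y_{k+1}^2}=O\bigl(X_1X_2^{-2k}\bigr)=O\bigl(X_1(1-\log X_1)^{2k}\bigr)\longrightarrow0\qquad\mbox{as }t\to0 .
\]
It suffices to choose $t_0$ so that on $(0,t_0]$ we have $\eta_{k+1}\leq1$ and this ratio is at most $1/2$. $\hfill //$

\section{The refined Hardy inequality}

We use the notation of \cite{BFT3}. For $x\in\Omega$ and $\omega\in S^{N-1}$, let $\tau_\omega(x)$ be the distance from $x$ to $\partial\Omega$ along the ray of direction $\omega$, and put
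\[
\rho_\omega=\min\{\tau_\omega,\tau_{-\omega}\},\qquad b_\omega=\frac12(\tau_\omega+\tau_{-\omega}).
\]
The chord through $x$ parallel to $\omega$ has length $2b_\omega(x)$, and its nearer endpoint is at distance $\rho_\omega(x)$ from $x$. In particular $d\leq\rho_\omega\leq b_\omega\leq\diam(\Omega)/2$. Let $dS$ be the rotation invariant probability measure on $S^{N-1}$. For $v\in\R^N$ one has the standard formula
\begin{equation}
\int_{S^{N-1}}|v\cdot\omega|^pdS=K_p|v|^p,\qquad
K_p=\frac{\Gamma(\frac{p+1}{2})\Gamma(\frac N2)}{\sqrt\pi\,\Gamma(\frac{N+p}{2})},
\label{Kp}
\end{equation}
so that (\ref{kp}) reads $k_p=(p-1)h^p/K_p$. The two averages below are known from \cite{HHL,T,BFT3}.

\begin{lemma}\label{lem:av}
At every point $x\in\Omega$,
\[
\int_{S^{N-1}}\rho_\omega^{-p}dS\geq K_p\,d^{-p},\qquad
\int_{S^{N-1}}b_\omega^{-p}dS\geq\Bigl(\frac{a_N}{|\Omega|}\Bigr)^{\frac pN}.
\]
\end{lemma}
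{\em Proof.} Let $x+d(x)\nu$, $|\nu|=1$, be a boundary point nearest to $x$. By convexity, $\overline\Omega$ lies in the half-space $\{z:(z-x)\cdot\nu\leq d(x)\}$. Taking $z=x\pm\rho_\omega\omega$ we find $\rho_\omega|\nu\cdot\omega|\leq d$, and the first inequality follows from (\ref{Kp}). For the second, we use Jensen's inequality twice:
\[
\int_{S^{N-1}}b_\omega^{-p}dS\geq\Bigl(\int_{S^{N-1}}b_\omega\,dS\Bigr)^{-p}
=\Bigl(\int_{S^{N-1}}\tau_\omega\,dS\Bigr)^{-p}
\geq\Bigl(\int_{S^{N-1}}\tau_\omega^N\,dS\Bigr)^{-\frac pN}.
\]
Polar coordinates centred at $x$ show that the last integral equals $|\Omega|/a_N$. $\hfill //$

\medskip\noindent
{\em Proof of Theorem A$'$.} Take $t_0$ and $G$ from Lemma \ref{lem:log}, and suppose that $t_D\leq t_0$. Let $0<b\leq\diam(\Omega)/2$, so that $b/D\leq t_D$. On $(0,t_0]$ the functions $1-\eta_m$ and $\Lambda$ are nonnegative and nonincreasing. Hence Lemma \ref{lem:rem} applies to $G$ on $(0,b]$, with the constant
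\begin{equation}
(p-1)G(b)^q+\frac{G(b)}{b}=\frac{(p-1)h^p\Lambda(b/D)}{b^p}\geq\frac{(p-1)h^p\Lambda(t_D)}{b^p}.
\label{const}
\end{equation}

Let $u\in C_c^\infty(\Omega)$ and fix $\omega\in S^{N-1}$. We apply Lemma \ref{lem:rem} to both halves of every chord parallel to $\omega$, measuring $s$ from the endpoint on $\partial\Omega$. Thus $s=\rho_\omega(x)$ and $b=b_\omega(x)$. Inserting (\ref{ric}), (\ref{const}) and $B_k(\rho_\omega/D)\geq B_k(d/D)$, and integrating over the chords, we obtain
\[
\int_\Omega|\nabla u\cdot\omega|^pdx\geq\int_\Omega\biggl\{\frac{h^p+\frac12h^{p-1}B_k(d/D)}{\rho_\omega^p}
+\frac{(p-1)h^p\Lambda(t_D)}{b_\omega^p}\biggr\}|u|^pdx .
\]
Now integrate in $\omega$, using (\ref{Kp}) on the left and Lemma \ref{lem:av} on the right, and divide by $K_p$. The result is (\ref{Aprime}). Since the weights multiplying $|u|^p$ in this lower bound for $\int_\Omega|\nabla u|^pdx$ are nonnegative, it extends to $W^{1,p}_0(\Omega)$ by density and Fatou's lemma. $\hfill //$

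\medskip\noindent
{\em Proof of Theorem A.} If $p\leq2$, then $a=0$ and $\Lambda\geq(1-\eta_k)^q$. We let $t_0$ be the solution of $\eta_k(t_0)=1$, or $t_0=1$ when $k=0$. If $p>2$, then, as $\Lambda(0^+)>1$, we may decrease $t_0(k,p)$ so that
\[
0\leq1-\eta_k-a\eta_k^2\leq1\leq\Lambda\qquad\mbox{on }(0,t_0].
\]
In both cases (\ref{Aprime}) implies (\ref{A}) for all $D\geq D_0=\diam(\Omega)/(2t_0)$. $\hfill //$

\medskip\noindent
{\bf Remark} We do not claim that the constant in (\ref{Aprime}) is optimal, nor that it is new when $k=0$. For $p=2$ and $G(s)=1/(2s)$, Lemma \ref{lem:rem} gives the constant remainder $3/(4b^2)$. This is the value found in \cite{FMT}; the best one, approximately $0.88/b^2$, was determined in \cite{AW}.

\begin{thebibliography}{KKPZ}

\bibitem[AW]{AW} F.~G. Avkhadiev and K.-J. Wirths, Unified Poincar\'e and Hardy inequalities with sharp constants for convex domains. {\em Z. Angew. Math. Mech.} 87 (2007), 632--642.

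\bibitem[BFT1]{BFT1} G. Barbatis, S. Filippas and A. Tertikas, A unified approach to improved $L^p$ Hardy inequalities with best constants. {\em Trans. Amer. Math. Soc.} 356 (2004), 2169--2196.

\bibitem[BFT2]{BFT2} G. Barbatis, S. Filippas and A. Tertikas, Series expansion for $L^p$ Hardy inequalities. {\em Indiana Univ. Math. J.} 52 (2003), 171--190; arXiv:math/0302327.

\bibitem[BFT3]{BFT3} G. Barbatis, S. Filippas and A. Tertikas, Refined geometric $L^p$ Hardy inequalities. {\em Commun. Contemp. Math.} 5 (2003), 869--881; arXiv:math/0302330.

\bibitem[BM]{BM} H. Brezis and M. Marcus, Hardy's inequalities revisited. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 25 (1997), 217--237.

\bibitem[D]{D} E.~B. Davies, {\em Spectral Theory and Differential Operators.} Cambridge University Press, 1995.

\bibitem[Do]{Do} O. Do\v{s}l\'y, Half-linear Euler differential equation and its perturbations. {\em Electron. J. Qual. Theory Differ. Equ.}, Proc. 10th Coll. Qualitative Theory of Diff. Equ. (2016), No. 10, 1--14.

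\bibitem[ES]{ES} \'A. Elbert and A. Schneider, Perturbations of the half-linear Euler differential equation. {\em Results Math.} 37 (2000), 56--83.

\bibitem[EL]{EL} W.~D. Evans and R.~T. Lewis, Hardy and Rellich inequalities with remainders. {\em J. Math. Inequal.} 1 (2007), 473--490.

\bibitem[FMT]{FMT} S. Filippas, V. Maz'ya and A. Tertikas, On a question of Brezis and Marcus. {\em Calc. Var. Partial Differential Equations} 25 (2006), 491--501.

\bibitem[FLL]{FLL} J. Flynn, N. Lam and G. Lu, $L^p$-Hardy identities and inequalities with respect to the distance and mean distance to the boundary. arXiv:2310.18758.

\bibitem[HHL]{HHL} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and A. Laptev, A geometrical version of Hardy's inequality. {\em J. Funct. Anal.} 189 (2002), 539--548.

\bibitem[KKPZ]{KKPZ} S. Kaj\'ant\'o, A. Krist\'aly, I.~R. Peter and W. Zhao, A generic functional inequality and Riccati pairs: an alternative approach to Hardy-type inequalities. arXiv:2303.09965.

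\bibitem[MMP]{MMP} M. Marcus, V.~J. Mizel and Y. Pinchover, On the best constant for Hardy's inequality in $\R^n$. {\em Trans. Amer. Math. Soc.} 350 (1998), 3237--3255.

\bibitem[MS]{MS} T. Matskewich and P.~E. Sobolevskii, The best possible constant in generalized Hardy's inequality for convex domain in $\R^n$. {\em Nonlinear Anal.} 28 (1997), 1601--1610.

\bibitem[T]{T} J. Tidblom, A geometrical version of Hardy's inequality for $W^{1,p}_0(\Omega)$. {\em Proc. Amer. Math. Soc.} 132 (2004), 2265--2271.

\end{thebibliography}

\end{document}
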